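\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rel}{\mathrm{Rel}}
\newcommand{\tg}{\widetilde g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The Arnoux-Yoccoz rel leaf]{An elementary proof that the rel leaf of the Arnoux-Yoccoz surface is dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper and Weiss proved that the genus 3 Arnoux-Yoccoz surface has a dense rel leaf in $\HH(2,2)^{\mathrm{odd}}$, and that its real-rel trajectory is divergent and, away from the surface itself, vertically periodic. We give short proofs of these results. Our proof of density does not use the theorems of Eskin-Mirzakhani-Mohammadi or Ratner, or any computation of an $\SL_2(\R)$-orbit closure. Its only dynamical input is the ergodicity theorem of Masur and Veech.
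\end{abstract}

\maketitle

\section{Introduction}

Translation surfaces with prescribed cone angles form a moduli space, called a stratum, on which $G=\SL_2(\R)$ acts. When there are two singularities, one of them can be displaced while the holonomy of every closed curve stays the same. The surfaces reached in this way make up a \emph{rel leaf}, and those reached by horizontal displacements make up a \emph{real-rel trajectory}. Definitions are recalled in \S\ref{sec:basics}.

Let $\alpha\approx0.5437$ be the real root of $\alpha+\alpha^2+\alpha^3=1$, and let $x_0$ be the genus 3 surface of Arnoux and Yoccoz \cite{AY}, with the scaling used in \cite{HW15}. It lies in the component $\HH(2,2)^{\mathrm{odd}}$, and we write $\HH$ for the set of surfaces in this component having the area of $x_0$. The purpose of this paper is to give simpler proofs of the two main results of Hooper and Weiss \cite[Theorems 1.1 and 1.3]{HW15}.

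\begin{thm}\label{thm:realrel}
The surface $\rel^{(h)}_rx_0$ is defined for every $r\in\R$. For $r\ne0$ it is a union of three or four vertical cylinders, each of circumference less than $2(\alpha+\alpha^{-1})/|r|$. In particular, it leaves every compact subset of $\HH$ as $r\to\pm\infty$.
\end{thm}

\begin{thm}\label{thm:rel}
The closure of the rel leaf of $x_0$ is all of $\HH$.
\end{thm}

In \cite{HW15}, Theorem \ref{thm:rel} is proved by first finding a horocycle in the closure of the leaf. The equidistribution theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM} then shows that the closure contains $\overline{Gx_0}$, which Hubert, Lanneau and M\"oller \cite{HLM} had identified using Ratner's theorem. The later paper \cite{HW18} treats every genus $g\geq3$. It combines \cite{EMM} with results of Filip and Wright and a theorem on the subfields of $\mathbb{Q}(\alpha)$. Other dense leaves were found by Ygouf \cite{Ygouf} and Winsor \cite{Winsor22}. Leaf closures have been classified in the principal stratum \cite{CDF} and, outside a subvariety, in connected strata and certain other components \cite{Winsor26}, but these classifications do not cover $\HH(2,2)^{\mathrm{odd}}$. We know of no earlier proof of Theorem \ref{thm:rel} that avoids \cite{EMM}.

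Here is an outline of the proofs. We present $x_0$ as an annulus bounded by two zigzags. In this picture a whole period of the imaginary-rel ray can be seen at once, and Theorem \ref{thm:realrel} follows by symmetry (\S\ref{sec:periodic}). Horizontal cylinders appear and disappear along the ray, and a full Dehn twist in any of them leaves the leaf unchanged. The main new observation is that, in the space of twists, these Dehn twists are translations by vectors which tend to zero and generate a dense subgroup. Hence the closure of the leaf contains all twists of the surfaces on the ray (\S\ref{sec:twists}). Each of these surfaces consists of three slit tori. The pseudo-Anosov map of $x_0$ then gives all triples of tori with the same three areas, and one more Dehn twist lets the areas vary. So the closure contains a nonempty open $G$-invariant set, and ergodicity finishes the proof (\S\ref{sec:closure}).

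Several ingredients come from earlier work. Reducing to one period of the ray, and studying rel through cylinder twists, are ideas of \cite{HW15}; the use of the imaginary direction follows \cite{HW18}. The symmetries in Proposition \ref{prop:sym} are due to Arnoux and Yoccoz \cite{AY} and Bowman \cite{Bowman}, and our derivation of the pseudo-Anosov map is a flat version of its factorization by Liechti and Strenner \cite{LS}. Splitting a surface into tori, moving the tori independently, and changing their areas by twisting the splitting is McMullen's strategy in genus 2 \cite{McMullen}, also used in \cite{HLM}. Splittings into three tori appear in \cite{LN}, and the twist of a cyclic splitting that we use appears in \cite[\S3]{Wei}. Commuting twists acting on periods by translations are also the basic tool of \cite{Winsor26}. Apart from standard background and Theorem \ref{thm:MV}, everything we need is proved below.

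\section{Basics}\label{sec:basics}

\subsection{Strata, the $G$-action and cylinders}
See \cite{Zorich} for background. The stratum $\HH(2,2)$ consists of translation surfaces modeled on a genus 3 surface $S$, with a set $\Sigma$ of two cone points of angle $6\pi$. These points are labeled white and black. We write $\hol(\delta,x)\in\R^2$ for the holonomy on $x$ of a class $\delta\in H_1(S,\Sigma;\Z)$. The holonomies of a basis are local orbifold coordinates, called \emph{period coordinates}. The holonomies of classes in $H_1(S;\Z)$ are the \emph{absolute periods}. The group $\GL_2(\R)$ acts on the stratum through its action on charts, and $G$ preserves $\HH$.

\begin{thm}[Masur \cite{Masur}, Veech \cite{Veech82, Veech86}]\label{thm:MV}
The action of $G$ on $\HH$ is ergodic with respect to a finite invariant measure of full support. Consequently, every nonempty open $G$-invariant subset of $\HH$ is dense.
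\end{thm}

Let $C$ be a horizontal cylinder, and let $\gamma\in H_1(S;\Z)$ be the class of its core curve, oriented to the right. To \emph{twist $C$ by $t\in\R$} is to cut along a core curve and reglue with the upper side moved by $t$ to the right. This adds $(t\langle\gamma,\delta\rangle,0)$ to the holonomy of each $\delta\in H_1(S;\Z)$, where $\langle\cdot,\cdot\rangle$ is the intersection form. Twisting by the circumference of $C$ gives back the same point of the stratum.

We write $[c,v]$ for the parallelogram spanned by the vectors $c$ and $v$. The next lemma is a Dehn twist in an annulus whose boundary need not be straight.

\begin{lem}\label{lem:recut}
Let $c_1,\dots,c_m,v\in\R^2$ and $c=\sum c_i$. Suppose that the numbers $\det(c_i,v)$ and $\det(c_i,v+c)$ are all positive or all negative. Let $R(v)$ be the annulus obtained by gluing $[c_1,v],\dots,[c_m,v]$ cyclically along their $v$-sides. Then there is a translation isomorphism $R(v)\to R(v+c)$ matching the $c_i$-sides for each $i$.
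\end{lem}

\begin{proof}
Let $\ell$ be the bi-infinite broken line whose edges repeat the pattern $c_1,\dots,c_m$. By the sign condition, $\ell$ meets each line parallel to $v$ exactly once. So $R(v)$ is the quotient by $\Z c$ of the strip between $\ell$ and $\ell+v$. The same holds for $v+c$, and $\ell+v+c=\ell+v$.
\end{proof}

\subsection{Rel}
Two surfaces are in the same \emph{rel leaf} if they are joined by a path in the stratum along which the absolute periods are constant. The leaves form a foliation, so the closure of a leaf is a union of leaves. Area is constant on each leaf, and $\GL_2(\R)$ permutes the leaves.

For $u\in\R^2$, consider the path in the leaf of $x$ along which the holonomy of an arc from the black point to the white point has increased by $tu$ at time $t$. If this path exists for $0\le t\le1$, its endpoint is denoted by $\rel^ux$. We put $\rel^{(h)}_r=\rel^{(r,0)}$ and $\rel^{(v)}_s=\rel^{(0,s)}$. Since $\GL_2(\R)$ acts linearly on holonomies,
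\begin{equation}\label{eq:comm}
g\,\rel^ux=\rel^{gu}gx\qquad(g\in\GL_2(\R)),
\end{equation}
and if one side is defined then so is the other.

\subsection{The Arnoux-Yoccoz surface and its symmetries}\label{sec:AY}
Put $\kappa=1+\alpha^2$, and for $k\in\Z$ let
\[
a_k=\alpha^k,\qquad b_k=\kappa\alpha^{3-k},\qquad p_k=(a_k,b_k),\qquad q_k=(a_k,-b_k).
\]
We have $a_1+a_2+a_3=a_0=1$ and $b_k+b_{k+1}+b_{k+2}=b_{k+3}$.

It is convenient to construct $x_0$ as a member of a family $y_s$, $0\le s<b_4$. Starting at $0$, divide the circle $\R/2\Z$ into consecutive arcs $J_1,J_2,J_3$ of lengths $2a_1,2a_2,2a_3$, with midpoints $m_1,m_2,m_3$. Let $f_s$ be the function on the circle which vanishes at the endpoints of each $J_i$, equals $b_i-s$ at $m_i$, and is affine on each half of $J_i$. Define
\[
N_s=\{(\xi,\eta)\in\R/2\Z\times\R:\ f_s(\xi-1)\le\eta\le b_4-s-f_s(\xi)\}.
\]
Since $2a_1>1$, at least one of $\xi$ and $\xi-1$ lies in $J_1$. Hence
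\[
f_s(\xi)+f_s(\xi-1)\le\max(b_1-s,0)+\max(b_3-s,0)<b_4-s,
\]
and $N_s$ is an annulus with six edges on each boundary component; see Figure \ref{fig:annulus}.

Glue by translation the upper edge over the left half of $J_i$ to the lower edge over the right half of $J_i+1$. Likewise, glue the upper edge over the right half of $J_i$ to the lower edge over the left half of $J_i+1$. Call the resulting surface $y_s$. The vertices $W_i=(m_i,b_4-b_i)$ and the three lower vertices at height $0$ form the white singularity. The vertices $B_i=(m_i+1,b_i-s)$ and the three upper vertices at height $b_4-s$ form the black singularity. Both cone angles are $6\pi$.

The Arnoux-Yoccoz surface is $x_0=y_0$. To recover its usual presentation, cut $N_0$ along the segments $J_i\times\{b_4-b_i\}$, reattach the six triangles above them along their hypotenuses, and cut along $\xi=0$. The result is a staircase with steps of widths $2\alpha,2\alpha^2,2\alpha^3$ and heights $2,\,2\alpha+2\alpha^2,\,2\alpha$. Slits of lengths $\alpha^2+\alpha^4$, $\alpha+\alpha^3$ and $1+\alpha^2$ rise from its base at the points $m_i+1$. The tops of the steps are glued to the base by the Arnoux-Yoccoz exchange, which swaps the halves of each $J_i$ and then adds $1$. This is the polygon of \cite[pp.~496--498]{Arnoux}, at the scale of \cite[Figure 1]{HW15}.

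\begin{figure}
\begin{tikzpicture}[scale=2.3,font=\scriptsize]
\draw[thick] (0.383,0.704)--(0.679,0)--(0.839,1.296)--(1,0)--(1.544,0.383)--(2.087,0)--(2.383,0.704);
\draw[thick] (0.544,2)--(1.087,2.383)--(1.383,1.679)--(1.679,2.383)--(1.839,1.087)--(2,2.383)--(2.544,2);
\draw[dashed] (0.383,0.704)--(0.544,2)--(0.839,1.296)--(1.383,1.679)--(1.544,0.383)--(1.839,1.087)--(2.383,0.704)--(2.544,2);
\foreach \x/\y in {0.383/0.704,0.839/1.296,1.544/0.383,2.383/0.704,1.087/2.383,1.679/2.383,2/2.383}
  \fill (\x,\y) circle (0.028);
\foreach \x/\y in {0.679/0,1/0,2.087/0,0.544/2,1.383/1.679,1.839/1.087,2.544/2}
  \draw[fill=white] (\x,\y) circle (0.028);
\node at (0.61,1.0) {$P_{32}$}; \node at (1.19,0.84) {$P_{13}$};
\node at (1.96,0.54) {$P_{21}$}; \node at (0.96,1.84) {$P_{12}$};
\node at (1.61,1.38) {$P_{23}$}; \node at (2.19,1.54) {$P_{31}$};
\node[left] at (0.383,0.704) {$B_2$}; \node[left] at (0.544,2) {$W_1$};
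\begin{scope}[shift={(3,0.7)}]
\draw[thick] (0,0.783)--(0.544,2)--(1.087,0.783)--(1.383,1.679)--(1.679,0.783)--(1.839,1.087)--(2,0.783);
\draw[thick] (0.087,0)--(0.383,-0.896)--(0.679,0)--(0.839,-0.304)--(1,0)--(1.544,-1.217)--(2.087,0);
\draw[dashed] (0,0.783)--(2,0.783)--(2.087,0)--(0.087,0)--cycle;
\foreach \x/\y in {0/0.783,1.087/0.783,1.679/0.783,2/0.783,0.383/-0.896,0.839/-0.304,1.544/-1.217}
  \fill (\x,\y) circle (0.028);
\foreach \x/\y in {0.544/2,1.383/1.679,1.839/1.087,0.087/0,0.679/0,1/0,2.087/0}
  \draw[fill=white] (\x,\y) circle (0.028);
\node at (1.04,0.39) {$C_0$};
\node at (0.544,1.2) {$C_1$}; \node at (1.544,-0.4) {$C_1$};
\node at (1.383,1.05) {$C_2$}; \node at (0.383,-0.28) {$C_2$};
\node at (1.88,1.23) {$C_3$}; \node at (0.839,-0.45) {$C_3$};
\end{scope}
\end{tikzpicture}
\caption{The annulus $N_s$, cut open, for $s=0$ (left) and for $b_3<s<b_4$ (right).}
\label{fig:annulus}
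\end{figure}

Define linear maps of the plane by
\[
\sigma(\xi,\eta)=(\alpha\eta/\kappa,\ \kappa\xi/\alpha),\qquad \tg(\xi,\eta)=(\xi/\alpha,\ \alpha\eta).
\]

\begin{prop}\label{prop:sym}
Each of $-I$, $\sigma$ and $\tg$ fixes $x_0$ as a surface with labeled singularities.
\end{prop}

\begin{proof}
The lower boundary of $N_0$ has successive edges $p_1,q_1,p_2,q_2,p_3,q_3$, and the upper boundary has successive edges $q_1,p_1,q_2,p_2,q_3,p_3$. Since $a_1+a_2+a_3=1$ and $b_1+b_2+b_3=b_4$, there is a closed broken line $B_2W_1B_3W_2B_1W_3B_2$ with successive edges $p_3,q_2,p_1,q_3,p_2,q_1$. For example, $W_1-B_2=(a_3-2,b_3)\equiv p_3$. Between consecutive points $B_i$, this line has the same two edges as the lower boundary, in the opposite order. The same holds for the points $W_i$ and the upper boundary.

The line therefore cuts $N_0$ into six parallelograms $P_{ij}=[p_i,q_j]$, with $i\neq j$ in $\{1,2,3\}$. Each $p_i$ and each $q_j$ occurs once in each of the three broken lines, so the gluing rule is as follows:
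\begin{quote}
for distinct $i,j,k$, the parallelogram $P_{ij}$ is glued to $P_{ik}$ along both $p_i$-sides, and to $P_{kj}$ along both $q_j$-sides.
\end{quote}
In $P_{21},P_{32},P_{13}$ the left and right vertices are black and the other two are white. In $P_{12},P_{23},P_{31}$ the colors are reversed.

Rotating each $P_{ij}$ by $\pi$ respects the gluing rule and the colors, so $-I$ fixes $x_0$.

Next, $\sigma p_i=p_{4-i}$ and $\sigma q_j=-q_{4-j}$. So $\sigma$ takes $P_{ij}$ to a translate of $P_{4-i,4-j}$ and respects the gluing rule. It interchanges the two families of parallelograms, and it takes left and right vertices to bottom and top vertices. Hence it preserves the colors.

Finally, $p_3+q_1+q_2=p_0$ and $q_3+p_1+p_2=q_0$. By Lemma \ref{lem:recut}, we may recut the annulus $P_{31}\cup P_{32}$ as $P_{01}\cup P_{02}$, and the annulus $P_{13}\cup P_{23}$ as $P_{10}\cup P_{20}$. Thus $x_0$ is also obtained by the same gluing rule from the index set $\{0,1,2\}$. Since $\tg p_i=p_{i-1}$ and $\tg q_j=q_{j-1}$, this second presentation is the image of the first under $\tg$. The colors are preserved, because $P_{32}$ is sent to $P_{21}$ and both have black left vertices.
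\end{proof}

\section{Periodic directions}\label{sec:periodic}

We first describe the imaginary-rel ray of $x_0$, and then use $\sigma$ to pass to the real-rel trajectory.

\begin{lem}\label{lem:cyl}
The surface $\rel^{(v)}_sx_0$ is defined for all $s\ge0$, and it equals $y_s$ for $s<b_4$; we denote it by $y_s$ for all $s\geq 0$. Let $k\in\Z$.
\begin{enumerate}
\item If $b_{k+3}<s<b_{k+4}$, then $y_s$ is a union of four horizontal cylinders $C_k,\dots,C_{k+3}$, where $C_j$ has circumference $2a_j$. The core curve of $C_k$ is homologous to the sum of the other three core curves.
\item If $s=b_{k+3}$, then $y_s$ is a union of three horizontal cylinders $C_k,C_{k+1},C_{k+2}$, where again $C_j$ has circumference $2a_j$.
\end{enumerate}
\end{lem}

\begin{proof}
As $s$ increases in $[0,b_4)$, the white vertices of $N_s$ stay fixed and the black vertices move down at unit speed. So $y_s=\rel^{(v)}_sx_0$ in this range.

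Suppose $b_3\le s<b_4$, so that $f_s\le0$. Then $N_s$ contains the cylinder $C_0=\{0\le\eta\le b_4-s\}$, of circumference $2$. The rest of $N_s$ consists of triangles of base $2a_i$ and height $s-b_i$, one above $J_i$ and one below $J_i+1$ for each $i$. These two triangles are glued along their slanted sides and form a horizontal cylinder $C_i$ of circumference $2a_i$. The only exception is that $C_3$ is absent when $s=b_3$. When $s>b_3$, the top of $C_0$ is the union of the bottoms of $C_1,C_2,C_3$, which gives the homology relation. This proves the case $k=0$.

In general, \eqref{eq:comm} and Proposition \ref{prop:sym} give $\rel^{(v)}_sx_0=\tg^{-k}y_{\alpha^ks}$ for $s\in[b_{k+3},b_{k+4})$. The map $\tg^{-k}$ multiplies horizontal lengths by $\alpha^k$, and these intervals cover $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realrel}]
For $r>0$, \eqref{eq:comm} and Proposition \ref{prop:sym} give
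\[
\rel^{(h)}_{r}x_0=\sigma\,y_{\kappa r/\alpha},\qquad \rel^{(h)}_{-r}x_0=(-I)\,\rel^{(h)}_{r}x_0 .
\]
Choose $k$ with $\alpha^{1-k}\le r<\alpha^{-k}$, so that $b_{k+3}\le\kappa r/\alpha<b_{k+4}$. By Lemma \ref{lem:cyl}, both surfaces are unions of three or four vertical cylinders. Their circumferences are at most $2\kappa\alpha^{k-1}<2(\alpha+\alpha^{-1})/r$. Divergence follows, since circumferences of cylinders are bounded below on any compact subset of $\HH$.
\end{proof}

\section{Twists and slit tori}\label{sec:twists}

From now on $\Omega\subset\HH$ denotes the closure of the rel leaf of $x_0$. It is a union of leaves, and $\tg\Omega=\Omega$ by Proposition \ref{prop:sym}.

\subsection{Twisting along the ray}

\begin{prop}\label{prop:twist}
Let $b_3<s<b_4$. Every surface obtained from $y_s$ by twisting $C_1,C_2,C_3$ belongs to $\Omega$.
\end{prop}

\begin{proof}
Mark the surfaces $y_s$, $s>0$, continuously. By Lemma \ref{lem:cyl}, $y_s$ has a horizontal cylinder of circumference $2a_j$ precisely when $b_j<s<b_{j+4}$, and $C_j$ is then the only one. A core curve persists, with the same holonomy, under small changes of $s$. Hence the class $\gamma_j\in H_1(S;\Z)$ of the core curve of $C_j$ does not depend on $s$, and
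\begin{equation}\label{eq:rec}
\gamma_k=\gamma_{k+1}+\gamma_{k+2}+\gamma_{k+3}\qquad(k\in\Z).
\end{equation}
Let $E\subset H_1(S;\R)$ be the span of all the $\gamma_j$. By \eqref{eq:rec}, any three consecutive $\gamma_j$ span $E$.

We associate a rel leaf $L(z)$ to each $z\in E$. Choose $s>0$, write $z=\sum t_j\gamma_j$ with the sum over the cylinders of $y_s$, and twist each $C_j$ by $t_j$. Let $L(z)$ be the leaf of the resulting surface. Its absolute periods are
\[
\delta\mapsto\hol(\delta,x_0)+(\langle z,\delta\rangle,0),
\]
which depend only on $z$. Therefore $L(z)$ does not change when the choices are varied continuously. For fixed $s$, the possible choices of $(t_j)$ form an affine space, so $L(z)$ is independent of $(t_j)$. The cylinders of a given $y_{s_0}$ persist for $s$ near $s_0$, where we may keep the same $t_j$ and leave any new cylinder untwisted. So $L(z)$ is locally constant in $s$, and hence independent of $s$. Clearly $L(0)$ is the leaf of $x_0$.

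Given $j\in\Z$, we may compute $L(z)$ at a value of $s$ for which $C_j$ is present. Adding the circumference $2a_j$ to $t_j$ does not change the surface, so $L(z+2a_j\gamma_j)=L(z)$ for all $z$. It follows that $L(z)=L(0)$ for every $z$ in the subgroup
\[
\Gamma=\sum_{j\in\Z}\Z\cdot2a_j\gamma_j\subset E.
\]

We claim that $\Gamma$ is dense in $E$. The characteristic polynomial of \eqref{eq:rec} is $\lambda^3+\lambda^2+\lambda-1$, which is strictly increasing on $\R$. Its roots are therefore $\alpha$ and a pair of non-real conjugates. These have modulus $\alpha^{-1/2}$, since the product of the roots is $1$. Thus, for any norm on $E$,
\[
\|2a_j\gamma_j\|=O(\alpha^{j}\alpha^{-j/2})\longrightarrow0\qquad(j\to+\infty).
\]
So $\Gamma$ contains triples of arbitrarily short vectors that span $E$, and the claim follows.

Now fix $s\in(b_3,b_4)$. The linear map $t\mapsto t_1\gamma_1+t_2\gamma_2+t_3\gamma_3$ from $\R^3$ to $E$ is onto, so the preimage of $\Gamma$ is dense in $\R^3$. For $t$ in this preimage, the twisted surface lies in the leaf of $x_0$. The proposition follows by continuity in $t$.
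\end{proof}

\subsection{Three slit tori}\label{sec:tori}
Let $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$ be a triple of lattices in $\R^2$. Call $v\in\R^2$ \emph{admissible} if $tv\notin\Lambda_i$ for all $0<t\le1$ and all $i$. For such $v$, slit each torus $\R^2/\Lambda_i$ along the segment from $0$ to $v$. Glue the left bank of each slit to the right bank of the next, in cyclic order. This gives a surface $X(\Lambda;v)\in\HH(2,2)$, with the white point at the start of the slits and the black point at their end. Its area is the sum of the three covolumes. We use three properties of this construction.

First, a homology basis for each slit torus, together with one of the slits, gives a basis of $H_1(S,\Sigma;\Z)$. So bases of the $\Lambda_i$, together with $v$, are period coordinates. Thus $(\Lambda,v)\mapsto X(\Lambda;v)$ is a continuous open map, defined on the open set of admissible pairs. It is also $G$-equivariant.

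Second, for fixed $\Lambda$ the admissible vectors form a star-shaped neighborhood of the origin with the origin removed. This set is path connected, and the absolute periods do not depend on $v$. So the surfaces $X(\Lambda;v)$ all lie in one rel leaf, which we denote by $\mathcal L(\Lambda)$.

Third, suppose that
\begin{equation}\label{eq:form}
\Lambda_i=\Z c_i+\Z(v+w_i),\qquad\det(c_i,v)>0,\qquad\det(c_i,w_i)>0 .
\end{equation}
Then $v$ is admissible, and the $i$-th torus is the union of $[c_i,v]$ and $[c_i,w_i]$, with the slit along the $v$-side of the former. Hence $X(\Lambda;v)$ consists of the annulus $R(v)$ of Lemma \ref{lem:recut} and three cylinders. The $i$-th cylinder is $[c_i,w_i]$ with its $w_i$-sides identified, and it is attached to the two $c_i$-sides of the annulus.

For $c\in\R^2\smallsetminus\{0\}$ and $A>0$, let
\[
\OO(c,A)=\{\Z c+\Z u:\ \det(c,u)=A\}
\]
be the set of lattices of covolume $A$ in which $c$ is a primitive vector. This is a closed horocycle in the space of lattices. We need the classical fact that long closed horocycles become dense, and we include a proof.

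\begin{lem}\label{lem:horo}
Suppose $c^{(n)}\in\R^2$ and $|c^{(n)}|\to\infty$. Then every lattice $\Delta$ of covolume $A$ is a limit of lattices $\Delta^{(n)}\in\OO(c^{(n)},A)$.
\end{lem}

\begin{proof}
It suffices to find primitive vectors $d^{(n)}\in\Delta$ with $|d^{(n)}-c^{(n)}|=o(|c^{(n)}|)$. Indeed, there are then $g_n\to I$ in $G$ with $g_nd^{(n)}=c^{(n)}$, and we take $\Delta^{(n)}=g_n\Delta$.

After a linear change of coordinates we may assume $\Delta=\Z^2$. Consider a long vector $(\xi,\eta)$; by symmetry assume $\xi\ge|\eta|$. Since $\log2/\log3$ is irrational, the ratios of consecutive integers of the form $2^i3^j$ tend to $1$. So there is such an integer $M=\xi+o(\xi)$. There is also an integer $M'$ prime to $6$ with $|M'-\eta|\le2$. The vector $(M,M')$ is primitive and has the required accuracy.
\end{proof}

\section{The closure of the leaf}\label{sec:closure}

Call a triple $A=(A_1,A_2,A_3)$ of positive numbers \emph{good} if $\mathcal L(\Lambda)\subset\Omega$ whenever $\Lambda_1,\Lambda_2,\Lambda_3$ have covolumes $A_1,A_2,A_3$ respectively. The following criterion will be applied twice.

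\begin{lem}\label{lem:criterion}
Let $c_1,c_2,c_3$ be vectors with nonzero horizontal components. If $\mathcal L(\Lambda)\subset\Omega$ for all $\Lambda\in\prod_i\OO(c_i,A_i)$, then $A$ is good.
\end{lem}

\begin{proof}
Since $\tg\Omega=\Omega$, the hypothesis also holds for the vectors $\tg^nc_i$, whose lengths tend to infinity with $n$. Let $\Lambda$ be any triple with covolumes $A_i$, and let $v$ be admissible for it. Applying Lemma \ref{lem:horo} to each lattice separately, we obtain triples $\Lambda^{(n)}\in\prod_i\OO(\tg^nc_i,A_i)$ converging to $\Lambda$. For large $n$ the surface $X(\Lambda^{(n)};v)$ is defined and lies in $\Omega$. Hence so does the limit $X(\Lambda;v)$, and therefore so does its leaf.
\end{proof}

\begin{lem}\label{lem:one}
The triple $A_i=2a_i(b_4-b_i)$ is good.
\end{lem}

\begin{proof}
Fix $s\in(b_3,b_4)$, and put
\[
c_i=(2a_i,0),\qquad v=(1,b_4-s),\qquad w_i=(a_i,s-b_i).
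\]
Cut the cylinder $C_0$ of $y_s$ along the three segments with holonomy $v$ that start at its white vertices. This divides $C_0$ into parallelograms $[c_i,v]$, with lower side over $J_i+1$ and upper side over $J_i$. The cylinder $C_i$ is attached to these two sides and is crossed by $w_i$. So $y_s=X(\Lambda;v)$, with $\Lambda$ as in \eqref{eq:form}, and $\det(c_i,v+w_i)=A_i$.

Twisting $C_i$ by $t_i$ adds $(t_i,0)$ to $w_i$. As $t$ ranges over $\R^3$, the triple of lattices therefore ranges over all of $\prod_i\OO(c_i,A_i)$. Now apply Proposition \ref{prop:twist} and Lemma \ref{lem:criterion}.
\end{proof}

\begin{lem}\label{lem:open}
Let $A$ be good and let $\varepsilon=\frac12\min_iA_i$. If $\theta_1+\theta_2+\theta_3=0$ and $|\theta_i|<\varepsilon$ for all $i$, then $A+\theta$ is good.
\end{lem}

\begin{proof}
Put $c_i=(1,-\theta_i/3)$ and $v=(0,\varepsilon)$. Then $c=\sum c_i=(3,0)$, and
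\[
\det(c_i,v)=\varepsilon>0,\qquad\det(c_i,v+c)=\varepsilon+\theta_i>0 .
\]
Let $\Lambda'\in\prod_i\OO(c_i,A_i+\theta_i)$. We can write $\Lambda_i'=\Z c_i+\Z(v+c+w_i)$ with $\det(c_i,v+c+w_i)=A_i+\theta_i$. Then $\det(c_i,w_i)=A_i-\varepsilon>0$, and the lattice $\Lambda_i=\Z c_i+\Z(v+w_i)$ has covolume $A_i$.

By the description following \eqref{eq:form}, the surfaces $X(\Lambda';v+c)$ and $X(\Lambda;v)$ are obtained by attaching the same three cylinders to $R(v+c)$ and to $R(v)$. By Lemma \ref{lem:recut} they are the same surface. Since $A$ is good, $\mathcal L(\Lambda')=\mathcal L(\Lambda)\subset\Omega$. Lemma \ref{lem:criterion} now shows that $A+\theta$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Let $A$ be the triple of Lemma \ref{lem:one}, whose sum is the area of $x_0$, and let $\varepsilon=\frac12\min_iA_i$. Let $\mathcal U$ be the set of surfaces $X(\Lambda;v)$ having the area of $x_0$, such that the covolume of each $\Lambda_i$ differs from $A_i$ by less than $\varepsilon$. By Lemma \ref{lem:open}, $\mathcal U\subset\Omega$. The map $X$ is open and $G$-equivariant, and $G$ preserves covolumes, so $\mathcal U$ is a nonempty open $G$-invariant subset of $\HH$. By Theorem \ref{thm:MV} it is dense. As $\Omega$ is closed, $\Omega=\HH$.
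\end{proof}

\end{document}
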